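# When is the automorphism group of a field with operators simple?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascar proved that Aut(ℂ/ℚ^alg) is simple. We decide whether the analogous statement holds, in uncountable saturated models, for each class of fields with operators studied by Blossier, Hardouin and Martin-Pizarro. It holds exactly when the theory is supersimple. The positive result also covers all superstable fields and pseudofinite fields of characteristic 0. For a saturated imperfect separably closed field of cardinality κ, the group has 2^{2^κ} normal subgroups.

## 1. Introduction

Throughout, K is an infinite field, possibly with extra structure in a countable language. We assume that K is saturated of uncountable cardinality κ. *Small* means of cardinality less than κ, and *definable* allows parameters.

Following [BHMP], cl(A) is the set of elements b such that, for all B ⊇ A, every generic over B is independent from b over B. In a pure algebraically closed field this is the algebraic closure. In a differentially closed field it consists of the elements differentially algebraic over A. The analogue of Aut(ℂ/ℚ^alg) is

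$$S=\operatorname{Aut}(K/\operatorname{cl}(\emptyset)).$$

**Previous results.** Lascar [La1, La2] proved his theorem in two steps: S is simple modulo the *bounded* automorphisms, and these are trivial. The second step was extended by Ziegler, by Konnerth, and then in [BHMP] to six classes of fields:

- algebraically closed fields;
- differentially closed fields of characteristic 0 with commuting derivations;
- existentially closed difference fields (ACFA);
- existentially closed difference-differential fields of characteristic 0 (DCFA);
- separably closed fields of finite imperfection degree with a named p-basis;
- existentially closed fields of characteristic 0 with free operators [MS].

Wagner [Wa2] showed that bounded automorphisms of any field with a simple theory are definable.

Evans, Ghadernezhad and Tent [EGT] proved simplicity for countable saturated differentially closed fields. The strongest previous result is due to Blossier, Chatzidakis, Hardouin and Martin-Pizarro [BCHM]. It covers, among others, algebraically closed fields, their proper pairs, differentially closed fields, and ACFA in characteristic 0. It requires a stationary generic type and stationarity of types over closed sets. That paper also asserts simplicity for separably closed fields of infinite imperfection degree, and leaves finite degree open.

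**New results.**

**Theorem A.** *Suppose that K is*

1. *superstable, or*
2. *supersimple of finite SU-rank, or*
3. *a model of ACFA in any characteristic, or of DCFA.*

*Take closures in K^eq. If τ ∈ Aut(K) is not definable, then every element of S is a product of three S-conjugates of τ and three S-conjugates of τ⁻¹.*

*In cases 1 and 3, S is simple. In case 2, S = Aut(K/acl^eq(∅)) is simple modulo its subgroup of definable automorphisms. It is simple if K is a pure pseudofinite field of characteristic 0.*

Cases 1 and 2 allow arbitrary extra structure, and case 2 needs no stationarity. For example, under the continuum hypothesis, the group of strong automorphisms of a nonprincipal ultraproduct of the fields 𝔽_p is simple.

**Theorem B.** *Suppose that K is*

- *(I) an imperfect separably closed field of characteristic p, of any imperfection degree, with k = ⋂ₙ K^{pⁿ}; or*
- *(II) an existentially closed field of characteristic 0 with finitely many, and at least two, free derivations, with field of constants k.*

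*Let C = acl(C) be a proper subfield containing k and invariant under Aut(K/Z) for some small Z ⊆ C. Then Aut(K/C) has 2^{2^κ} normal subgroups. In particular, this holds for C = cl(Z).*

This settles the case of finite imperfection degree negatively, although by [BHMP] there are no nontrivial bounded automorphisms in that case.

It also shows that the assertion about infinite imperfection degree in [BCHM, Theorem B] is false. Section 4 of that paper treats unions of chains of closed sets as closed. This is valid when cl is finitary, as it is in supersimple theories, but it fails here. Indeed, take independent generics bᵢ and an element x with x ≡ Σ_{i<n} bᵢ^{pⁱ} modulo K^{pⁿ} for all n. Then x lies in cl(b₀, b₁, …), but in no cl(b₀, …, bₙ).

**Corollary C.** *For K in any of the six classes above, S is a nontrivial simple group if and only if the theory of K is supersimple.*

The proof of Theorem A uses Lascar's alternating construction [La2] and the notion of moving maximally from Tent and Ziegler [TZ].

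Theorem B rests on the following observation. Every finitely generated subgroup of S preserves a copy of its Cayley graph inside K. To such a graph we attach, without choosing a root, a system of equations whose solutions form a set with no structure. The actions on these sets distinguish many normal subgroups.

We use standard stability and simplicity theory from [Pi] and [Wa1].

## 2. Extending elementary maps

Write G = Aut(K), and G_X for the pointwise stabilizer of X. Call D ⊆ K^eq *tame* if there is an infinite λ < κ such that, for every finite tuple b, some D₀ ⊆ D of size at most λ satisfies tp(b/D₀) ⊢ tp(b/D).

**Lemma 1.**

- (a) *The union of a tame set and a small set is tame.*
- (b) *An elementary bijection between tame sets extends to an automorphism.*
- (c) *If K is stable and D is G_A-invariant for some small A ⊆ D, then D is tame.*

*Proof.* For (a), with B the small set, apply tameness to all tuples bb′ with b′ a finite tuple from B. Part (b) follows from (a) and saturation by a back-and-forth of length κ.

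For (c), choose D₀ with A ⊆ D₀ ⊆ D, of size at most |A| + ℵ₀, over which tp(b/D) is definable. An automorphism fixing D₀ preserves D and the defining formulas. Hence it preserves tp(b/D). ∎

## 3. Proof of Theorem A

### 3.1. Dimension and amalgamation

Supersimple theories eliminate hyperimaginaries [BPW], so the independence theorem holds over algebraically closed subsets of K^eq. The SU-rank of a supersimple field is a monomial ω^α·n [Wa1, Chapter 5].

Let d(b/A) be the coefficient of ω^α in SU(b/A). By the Lascar inequalities,

$$d(ab/A)=d(a/Ab)+d(b/A).$$

We use the usual description cl(A) = {b ∈ K^eq : d(b/A) = 0}. This is a finitary closure operator. A *closed set* will mean cl(A) with A small.

In this section, A ⫝_X B means that d(a/XB) = d(a/X) for all finite tuples a from A. This relation is symmetric and transitive, is unchanged on passing to closures, and is implied by nonforking.

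Over a closed set X it equals nonforking. To see this, suppose d(a/XB) = d(a/X). Any c in the canonical base of stp(a/XB) is algebraic over a finite Morley sequence ā = a₁…a_m of that type. Then

$$d(c/X)+d(\bar a/Xc)=d(\bar a/X)\le m\,d(a/X)=d(\bar a/XB)\le d(\bar a/Xc),$$

so c ∈ X.

**Lemma 2.** *In the three cases of Theorem A:*

- (P1) *Closed sets are tame.*
- (P2) *Let Y, Z, Z′ be closed sets containing a closed set X, and let u ∈ G_X. Suppose Y ⫝_X Z, uY ⫝_X Z′ and Z ⫝_X Z′. Then there are a ∈ G_Z and b ∈ G_{Z′} with a = bu on Y.*

By Lemma 1, (P1) implies that for closed X the G_X-orbit of a small tuple is the set of realizations of a type over a small set. Taking nonforking extensions gives:

- (Ext) *For closed X, Y, Z there is a ∈ G_X with aY ⫝_X Z.*

*Proof of Lemma 2.* In case 2 closed sets are small, and (P2) is the independence theorem.

In the other cases it suffices to prove (P1) together with the following statement:

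(∗) Types over closed sets are stationary, and Y ∪ Z is tame whenever Y, Z ⊇ X are closed and Y ⫝_X Z.

Indeed, by (Ext) choose a ∈ G_Z with aY ⫝_Z Z′. Then aY ⫝_X Z′. By stationarity, the map equal to au⁻¹ on uY and to the identity on Z′ is elementary. By Lemma 1 it extends to the required b.

In case 1, (P1) and (∗) follow from stability and Lemma 1(c).

For case 3 we use the following facts [CH1, Bu]. The theory eliminates imaginaries. An element of K has dimension at most 1, and has dimension 0 exactly when it satisfies a nontrivial difference(-differential) equation over the base. Types are determined by the isomorphism types of algebraic closures. Moreover, for B = acl(B):

- (α) There is a unique type over B of an m-tuple satisfying no nontrivial equation.
- (β) If acl(Bb) ∩ cl(B) = B, then tp(b/B) is stationary.

For ACFA, these are [CH1, 2.11] and [CH2, Theorem 5.3 and Corollary B.11]. They pass to DCFA by forgetting the derivation. For (α), use the tuple of all derivatives. For (β), note that elements transformally algebraic over B lie in cl(B). The resulting isomorphisms of algebraic closures respect the derivation, because derivations extend uniquely to algebraic extensions.

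*Tameness and stationarity.* Let X = cl(A), let b be finite, and put B = acl(Ab) ∩ X. The algebraic closure of Cb(b/X) is a small G_{Ab}-invariant subset of X, so it lies in B. Thus tp(b/X) does not fork over B. The same holds for every B-conjugate of b, since X is G_B-invariant. By (β), tp(b/B) is stationary and implies tp(b/X). This proves (P1) and stationarity.

The set X is a union of A-definable sets. By compactness and the preceding paragraph, *every definable set contained in X is definable over X*.

*Finite satisfiability.* Suppose Y ⫝_X Z. We show that tp(e/Z) is finitely satisfiable in X for every finite real tuple e from Y.

Let a be a maximal subtuple of e satisfying no nontrivial equation over X. It satisfies none over Z. Choose a formula ψ ∈ tp(e/X) witnessing e ∈ cl(Xa). Given φ ∈ tp(e/Z), fact (α) and compactness give a nontrivial inequation f ≠ 0 such that every a′ with f(a′) ≠ 0 extends to a realization of φ ∧ ψ.

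For N large, existential closedness gives such an a′ with σ^N(a′) = a′. Then a′ lies in cl(∅), so the realization lies in X.

*Tameness of Y ∪ Z.* It suffices to show that every definable relation R ⊆ P × P′, with P ⊆ Y and P′ ⊆ Z definable, is definable over Y ∪ Z.

Let W be the quotient of P by equality of R-fibres, and let W′ be the set of codes of these fibres. Then W ⊆ Y and W′ ⊆ Z are definable over Y and Z respectively. The relation R is definable over Y ∪ Z from the induced bijection θ: W → W′.

Write W = W_e with e in Y. By finite satisfiability there are e′ in X and a definable bijection θ′: W_{e′} → W′. So W_{e′} has dimension 0, and W_{e′} ⊆ X. Therefore θ′ is definable over Z, and θ′⁻¹θ is definable over Y. Hence θ is definable over Y ∪ Z. ∎

### 3.2. Non-definable automorphisms move maximally

We need an elementary observation. Let X be closed, b ∈ K∖X, and P = G_X b. Then

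$$K\subseteq\operatorname{dcl}(v\cup P)\quad\text{for some finite tuple }v.\tag{1}$$

Indeed, if y ↦ Σ vᵢyᵢ is injective on P^m, comparing dimensions gives m ≤ n. Choose such a v with m maximal. For any a ∈ K, the tuple (v, a) fails to give an injection. So

$$\sum v_i(y_i-y_i')+a(y-y')=0$$

for some elements of P with y ≠ y′. This proves (1).

**Lemma 3.** *Let τ be non-definable, X a τ-invariant closed set, and b ∈ K∖X. Then τb′ ∉ cl(Xb′) for some b′ ∈ G_X b.*

*Proof.* Suppose not. Take P and v as in (1), and put X′ = cl(X, v, τv). For a ∈ K, choose a tuple y from P with a ∈ dcl(vy). By (Ext) we may take y independent from τa over cl(X′a). Since τa ∈ dcl(τv, τy) ⊆ cl(X′y), we obtain τa ∈ cl(X′a).

Thus there is a small A with τa ∈ cl(Aa) for every a ∈ K. By [Wa2, Corollary 2.2], a field automorphism with this property in a simple theory has a type-definable graph. By compactness τ is definable, a contradiction. ∎

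**Lemma 4.** *Let τ be non-definable, X a τ-invariant closed set, and Y ⊇ X closed. Then aY ⫝_X τaY for some a ∈ G_X.*

*Proof.* Some 1-type has SU-rank exactly ω^α. By (1), there is therefore a τ-invariant closed X′ ⊇ X such that K lies in the closure of X′ and the elements of K of dimension 1 over X′.

By (Ext), assume Y ⫝_X X′. Choose a small sequence (bᵢ)_{i<λ} in K with

$$d(b_i/X')=d(b_i/X'b_{<i})=1,\qquad Y\subseteq\operatorname{cl}(X'b_{<\lambda}).$$

We construct a sequence (b′ᵢ) with the same type over X′, such that all the b′ᵢ and τb′ᵢ together are independent over X′.

At stage i, let Z be a τ-invariant closed set containing X′b′_{<i}. By Lemma 1 and (Ext), there is b ∉ Z with b′_{<i}b ≡_{X′} b_{≤i}. By Lemma 3, choose b′ᵢ ∈ G_Z b with τb′ᵢ ∉ cl(Zb′ᵢ).

By Lemma 1, some a ∈ G_{X′} sends each bᵢ to b′ᵢ. Then aY ⫝_{X′} τaY and aY ⫝_X X′. Transitivity finishes the proof. ∎

### 3.3. Products of conjugates

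**Lemma 5.** *Let g₁, g₂, g₃ be non-definable automorphisms preserving a closed set X. Suppose f ∈ G agrees with g₃g₂g₁ on X. For every closed Y ⊇ X there are G_X-conjugates g′ᵢ of the gᵢ such that f agrees with g′₃g′₂g′₁ on Y.*

*Proof.* Conjugating by G_X does not change gᵢ on X. By Lemma 4, conjugate g₁ so that g₁Y ⫝_X Y. Conjugating further by an element of G_Y, we may arrange by (Ext) that Z = g₁Y and Z′ = fY are independent over X.

By Lemma 4 again, conjugate g₂ and g₃ so that g₂Z ⫝_X Z and g₃⁻¹Z′ ⫝_X Z′. The automorphism u = g₃⁻¹fg₁⁻¹g₂⁻¹ lies in G_X and maps g₂Z onto g₃⁻¹Z′. By (P2), there are a ∈ G_Z and b ∈ G_{Z′} with a = bu on g₂Z. For y ∈ Y,

$$(bg_3b^{-1})(ag_2a^{-1})g_1y=bg_3ug_2g_1y=bfy=fy.\qquad∎$$

*Proof of Theorem A.* Fix f ∈ S. For h₁, …, h₆ ∈ S, write

$$\tau_i=h_i\tau h_i^{-1},\qquad w=\tau_3\tau_2\tau_1,\qquad w'=\tau_6\tau_5\tau_4.$$

We must solve w = fw′. A *partial solution* consists of such hᵢ and a closed set X, invariant under τ and all hᵢ, on which w = fw′. Taking hᵢ = 1 and X = cl(∅) gives one.

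We extend a partial solution to cover a given c ∈ K. Put X₀ = X and proceed as follows.

- Choose a closed X₁ ⊇ X₀ ∪ {c} invariant under τ, h₁, h₂, h₃. By Lemma 5 with target f⁻¹w, multiply h₄, h₅, h₆ on the left by elements of G_{X₀} so that w = fw′ on X₁.
- Choose a closed X₂ ⊇ X₁ invariant under τ and the new h₄, h₅, h₆. By Lemma 5 with target fw′, multiply h₁, h₂, h₃ on the left by elements of G_{X₁} so that w = fw′ on X₂.

Continue alternately. Once Xₙ has been chosen invariant under one triple, that triple is never again changed on Xₙ. So the hᵢ converge to elementary permutations of ⋃Xₙ satisfying the equation. This union is closed because cl is finitary. The permutations extend to elements of S by (P1) and Lemma 1.

The same argument handles limits of chains of partial solutions. Iterate along an enumeration of K of length κ, keeping the set at stage β generated by at most |β| + ℵ₀ elements. This gives f = ww′⁻¹, as required.

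The group S contains a non-definable element. Indeed, there are at most κ definable automorphisms, and a back-and-forth over cl(∅) can avoid one at each stage. Hence S is simple modulo its definable elements. It remains to identify a definable τ ∈ S.

In case 1, K is algebraically closed [CS]. The fixed field F of τ contains the algebraic closure of the prime field. It is thus an infinite superstable field, so it too is algebraically closed. If F ≠ K, then [K:F] is infinite and F has dimension 0. The image of x ↦ τ(x)/x then has finite index in the divisible group K^×, so it is all of K^×. Take x ≠ 0 with τ(x) = ζx, where ζ ≠ 1 is a root of unity. Then x is algebraic over F and not in F, a contradiction.

In case 3, [BHMP, Théorème 3.1] gives τ = Frobⁱσʲ. Unless it is the identity, such a map moves an element of Fix(σ^N) ⊆ cl(∅) for large N.

Finally, in a pure pseudofinite field, acl is relative algebraic closure. By [Wa2, §3], its definable automorphisms are therefore powers of Frobenius, and trivial in characteristic 0. ∎

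## 4. Proof of Theorem B

In this section S = Aut(K/C), acl is taken in the field sort, and ⫝ denotes nonforking. In case (II), δ and ∂ denote two of the derivations, and a countable field of constants may be named.

We use the following facts. For (I), see [De]. For (II), they follow from [MS, §5] and the unique extension of derivations to algebraic closures.

- The theory is stable and not superstable. In particular cf(κ) > ω, by [Sh, VIII.4.7].
- In (I), acl(A) is the least subfield containing A over which K is regular. Isomorphisms between subfields over which K is separable are elementary.
- In (II), acl(A) is the algebraic closure of the differential field generated by A. Isomorphisms between differential subfields are elementary.
- Nonforking over an acl-closed field implies algebraic independence.
- The field k is algebraically closed, has transcendence degree κ, and has U-rank 1.

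The generic type is foreign to k, since otherwise the stable field K would be k-internal and hence superstable. So k ⊆ cl(∅), and C = cl(Z) satisfies the hypotheses of the theorem.

### 4.1. Invariant graphs

A *graph of valency r* is a tuple 𝒢 = (O; s₁, …, s_r), where O ⊆ K∖C is countable and nonempty and the s_j are maps O → O. We require that every vertex be reachable from every other using the s_j. In case (I) we also require O ∩ K^p = ∅. The group S acts on graphs by transport of structure.

**Lemma 6.** *Every finitely generated subgroup Γ ≤ S fixes a graph.*

*Proof.* If Γ = 1, take a graph with one vertex. Otherwise we first find an element a with trivial stabilizer in Γ. Such an a lies outside C.

In case (II), choose elements bₙ such that every nontrivial element of Γ moves one of them. By existential closedness and saturation, there is a with ∂δⁿa = bₙ for all n.

In case (I), the subgroups K^{pⁿ}/k define a metric topology on K/k, which is complete by saturation. For 1 ≠ w ∈ Γ, the subgroup H_w = {x : wx − x ∈ k} has closed image in K/k. Suppose this image has interior. Then H_w contains some K^{pⁿ}, and so equals K, since k is perfect. Choose x with wx ≠ x. The identity

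$$w(xy)-xy=(wx-x)y+(wy-y)\,wx$$

then gives y ∈ k + k·wx for every y, which is absurd. By the Baire category theorem, there is a outside K^p and all the H_w.

Now let g₁, …, g_r be a symmetric generating set of Γ. Put O = Γa and s_j(wa) = wg_ja. These maps commute with Γ. ∎

### 4.2. Equations attached to a graph

Fix r. In case (I), let Q be the least power of p greater than (r+1)², and put Qₙ = Q^{2ⁿ} and dₙ = Qₙ². In case (II), put dₙ = n.

Let γ = (γₙ)ₙ be an algebraically independent family in k, where γₙ lists all the coefficients of a polynomial Pₙ(X,Y) of total degree dₙ.

A *system* is a pair v = (𝒢, γ), with 𝒢 of valency r. Its *data* is the countable set O ∪ γ. Its set V_v of *solutions* consists of the families x = (x_a)_{a∈O} in K satisfying the following conditions.

**Case (I).** For each a ∈ O and N ≥ 0 there is u_{a,N} ∈ K with

$$x_a=\sum_{j=1}^r\Big(a^j x_{s_ja}^{\,Q}+a^{r+j}(s_ja)^Q\Big)+\sum_{n<N}P_n(a,x_a^{Q_n})^{Q_n}+u_{a,N}^{Q_N}.\tag{2}$$

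Comparing consecutive values of N gives

$$u_{a,N}=P_N(a,x_a^{Q_N})+u_{a,N+1}^{Q_N}.\tag{3}$$

The *coordinates* of the solution are the x_a.

**Case (II).** Put z_{a,m} = δ^m∂x_a. The *coordinates* are the x_a and the z_{a,m}. We require δx_a = 0 and ∂z_{a,m} = f_{a,m}, where

$$f_{a,j-1}=x_{s_ja},\quad f_{a,r+j-1}=s_ja\quad(1\le j\le r),\qquad f_{a,m}=P_m(a,x_a)\quad(m\ge 2r).$$

Any further derivations must vanish on all coordinates.

The group S fixes γ. So if g ∈ S fixes 𝒢, it permutes V_v by (gx)_{ga} = g(x_a). This is an action of the stabilizer of v.

**Lemma 7.**

- (a) *Given r and γ, a single pair (a, x_a) determines both the graph and the solution.*
- (b) *|V_v| = κ.*
- (c) *Let F = acl(F) contain the data of some systems. The acl-closure of F and a family of their solutions is field-algebraic over F and the coordinates. Requiring the coordinates to be algebraically independent over F determines the type of the family over F.*

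*Proof.* (a) The pair (a, x_a) determines each pair (s_ja, x_{s_ja}). This is immediate in (II). In (I), use (2) with N = 0: the elements 1, a, …, a^{2r} are linearly independent over K^Q, because a ∉ K^p and 2r < Q. Now use connectedness of the graph.

(b) By (a) and saturation, it suffices to show that V_v is infinite. In (II), the equations define derivations on a purely transcendental extension, so existential closedness applies.

In (I), fix a finite W ⊆ O and N ≥ 1. Set x_a = 0 outside W, and choose u_{a,N} ∈ K arbitrarily for a ∈ W. Consider equations (2) for this N and a ∈ W, in the unknowns x_a with a ∈ W. They imply the equations for smaller N.

The top-degree form of the a-th equation is a nonzero multiple of a power of x_a. So the equations define a nonempty finite scheme. Its Jacobian matrix is the identity, so its points lie in the separably closed field K. For fixed a ∈ W, the element x_a determines u_{a,0} as in (a), and then u_{a,N} by (3). Varying u_{a,N} thus gives infinitely many values of x_a. Apply compactness.

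(c) In (II), the coordinates generate a differential field over F, with prescribed derivations.

In (I), let F′ be generated over F by the x_a and u_{a,N}. It is purely inseparable over the field generated by F and the coordinates. By (2) and (3), F′ = F·F′^p. Hence a p-basis of F is a p-basis of F′, and K/F′ is separable. Both assertions follow from the facts listed at the start of this section. ∎

### 4.3. Distinct solutions are independent

The next lemma is the core of the proof.

**Lemma 8.** *Fix r and γ. Let E = acl(E), with γ algebraically independent over E. Consider all solutions of all systems (𝒢, γ) with vertices in E. Their coordinates, taken together, are algebraically independent over E(γ).*

*Proof.* Call a pair ω = (a, x_a) arising from such a solution a *node*, and write it as (a_ω, x_ω). By Lemma 7(a), distinct triples (graph, solution, vertex) give distinct nodes. Each node has successors ω₁, …, ω_r, given by the s_j.

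Put E_N = acl(Eγ₀…γ_{N−1}). This field is algebraic over E(γ₀, …, γ_{N−1}), so γ_N is algebraically independent over it.

**Case (I).** Suppose the x_ω, for ω in a finite set I, are algebraically dependent over E(γ). Then they are dependent over E_N for all large N.

Put q = Q_N and m = 2^{N+1}, so q² = Q^m. Let T be the set of nodes reachable from I in at most m steps. We have |T| ≤ |I|(r+1)^m, while q = (√Q)^m. So we can fix N large enough that also

$$|T|<q/4.\tag{4}$$

Take a relation Φ((x_ω)_{ω∈I}) = 0 over E_N of minimal degree. Since K/E_N is separable, Φ is not a polynomial in the p-th powers of its variables. By minimality, there is i ∈ I such that ∂Φ/∂Xᵢ does not vanish at (x_ω).

*Taylor expansions.* No a_ω is a p-th power, and E_N is infinite. Hence some derivation η of E_N has η(a_ω) ≠ 0 for all ω ∈ T. Extend a p-basis of E_N to one of K. Define a K^{q²}-algebra homomorphism

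$$\Delta:K\to K[\varepsilon]/(\varepsilon^{q^2})$$

by b ↦ b + η(b)ε on the p-basis of E_N, and b ↦ b on the remaining basis elements. Then Δ fixes k and maps E_N into E_N[ε]. Also Δy ≡ y + η(y)ε mod ε² for y ∈ E_N.

Let J_ℓ(y) be the tuple of the first ℓ coefficients of Δy. If Q′ is a power of p, the nonzero entries of J_ℓ(y^{Q′}) are the Q′-th powers of the nonzero entries of J_{⌈ℓ/Q′⌉}(y).

Write u_ω for u_{ω,N}. Let F be the field-theoretic algebraic closure of the field generated over E_N by

$$x_\omega\ \ (\omega\in T),\qquad J_q(u_\omega)\ \ (\omega\in T\setminus\{i\}),\qquad J_{q/Q}(u_i).$$

Counting generators gives

$$\operatorname{trdeg}(F/E_N)\le |T|+(|T|-1)q+q/Q.\tag{5}$$

*The field F also contains J_q(uᵢ).* Equation (2) has the form

$$x_\omega=H_\omega(x_\omega^Q,x_{\omega_1}^Q,\dots,x_{\omega_r}^Q)+u_\omega^q,\tag{6}$$

with H_ω a polynomial over E_N.

For 1 ≤ ℓ ≤ m, we claim that J_{q²/Q^ℓ}(x_ω) lies in F whenever ω is reachable from I in at most ℓ steps. For ℓ = m this says x_ω ∈ F. The step from ℓ+1 to ℓ follows from (6), which requires at most the coefficients J_{q/Q}(u_ω) of u_ω.

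One more application of (6) shows that J_{q²}(x_ω) lies in F for ω ∈ I∖{i}. Apply Δ to the relation Φ = 0. Since ∂Φ/∂Xᵢ does not vanish, we can solve successively for the coefficients of Δxᵢ. So J_{q²}(xᵢ) lies in F. Equation (6) at i now shows that J_q(uᵢ) lies in F.

*A lower bound.* By (3),

$$\Delta u_\omega\equiv P_N(\Delta a_\omega,x_\omega^q)+u_{\omega,N+1}^q\pmod{\varepsilon^q}.$$

So the coefficients of ε, …, ε^{q−1} in P_N(Δa_ω, x_ω^q) lie in F, for every ω ∈ T. These are the values at γ_N of |T|(q−1) linear forms over F.

These forms are linearly independent. To see this, consider

$$F[X,Y]\to\prod_{\omega\in T}F[\varepsilon]/(\varepsilon^q),\qquad P\mapsto\big(P(\Delta a_\omega,x_\omega^q)\big)_\omega .$$

Each component is onto, because η(a_ω) ≠ 0. The kernels are pairwise comaximal, because the nodes are distinct. So the map is onto. Its target has dimension |T|q ≤ d_N, so it remains onto when restricted to polynomials of degree at most d_N.

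Thus trdeg(γ_N/F) ≤ |γ_N| − |T|(q−1). Since γ_N is algebraically independent over E_N, we get

$$\operatorname{trdeg}(F/E_N)\ge |T|(q-1).$$

Together with (5), this gives q(1 − 1/Q) ≤ 2|T|, contradicting (4).

**Case (II).** Suppose first that the z_{ω,m}, for ω in a finite set I, satisfy a relation Φ = 0 over some E_N. Take Φ of minimal degree, and let M be the largest m occurring in it. The values c_ω of the partial derivatives ∂Φ/∂Z_{ω,M} are not all zero.

Let T consist of I and its successors. The ring Rₙ = Eₙ[x_ω : ω ∈ T] is closed under δ. Define derivations ∂₀ = ∂ and ∂_{j+1} = [δ, ∂_j]. Induction on j gives

$$\partial_jz_{\omega,m}\in(-1)^jf_{\omega,m+j}+R_{m+j}\qquad(\omega\in I).$$

Let e be the finite tuple consisting of the x_ω for ω ∈ T and the z_{ω,m} for ω ∈ I and m ≤ M. For large n, applying ∂_{n−M} to the relation gives

$$\sum_{\omega\in I}c_\omega P_n(a_\omega,x_\omega)\in E_n(e).$$

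By interpolation at distinct points, this is a nontrivial linear equation for γₙ over Eₙ(e). Hence trdeg(e/E_{n+1}) < trdeg(e/Eₙ) for all large n, which is impossible.

So the elements ∂x_ω are δ-algebraically independent over E(γ). They remain so after adjoining the δ-constants x_ω. Finally, applying ∂ to a minimal algebraic relation among the x_ω over E(γ) would give a nontrivial linear equation for the ∂x_ω over that larger field. So there is no such relation. ∎

### 4.4. Permuting the solutions

Call a small set A = acl(A) containing Z *good* if A ⫝_{A∩C} C. By local character and a closing-off argument of length ω, every small B lies in a good set of size at most |B| + |Z| + ℵ₀. This set can be chosen invariant under any one given automorphism.

Choose a map ξ ↦ (i(ξ), r(ξ)) from κ to κ × {1, 2, …} whose fibres all have size κ. Construct an increasing chain (M_ξ)_{ξ<κ} of good sets with union K, together with coefficient families γ^ξ ⊆ k ∩ M_{ξ+1} for valency r(ξ), such that γ^ξ is algebraically independent over M_ξ.

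Let 𝒱 be the set of systems (𝒢, γ^ξ) where 𝒢 has valency r(ξ) and vertices in M_ξ. We call ξ the *index* of the system.

**Proposition 9.** *Let A be good. For every v ∈ 𝒱 with data in A, let ρ_v be a permutation of V_v fixing the solutions contained in A. Then a single element of Aut(K/AC) induces all the ρ_v.*

*Proof.* Let B_v be the acl-closure of the data of v. By Lemmas 7 and 8, over each small acl-closed F ⊇ B_v there is exactly one type of a solution with algebraically independent coordinates. These types form a B_v-invariant type 𝔭_v, so they are the nonforking extensions of a stationary type over B_v. By Lemma 7(c), solutions form an independent family of realizations of the types 𝔭_v over F exactly when their coordinates are jointly algebraically independent over F.

*Step 1: the solutions of v not contained in A are independent realizations of 𝔭_v over A.*

Take a finite tuple of distinct such solutions, and infinitely many A-conjugates of it which are independent over A. All the solutions appearing are distinct, since A = acl(A). By Lemma 8, their coordinates are algebraically independent over B_v. A polynomial relation over A for the original tuple would hold for every conjugate. This is impossible, because its coefficients have finite transcendence degree over B_v.

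*Step 2: 𝔭_v and 𝔭_w are orthogonal for v ≠ w.*

It suffices to show that their Morley sequences over some common base are always independent [Pi, §1.4.3]. Let the indices of v and w be ξ ≤ ζ. If ξ = ζ, apply Lemma 8 with E = M_ξ.

If ξ < ζ, let x̄ be a Morley sequence of 𝔭_v over acl(M_ζγ^ζ). Since B_v ⊆ M_ζ, the family γ^ζ is algebraically independent over E = acl(M_ζx̄). By Lemma 8, every Morley sequence of 𝔭_w is independent from x̄.

*Step 3: 𝔭_v is orthogonal to every small C₀ ⊆ C.*

Let v have index ξ. Enlarge C₀ so that it is acl-closed and contains M_ξ ∩ C and γ^ξ. Choose an automorphism f fixing acl^eq(C₀) with fM_ξ ⫝_{C₀} M_ξ. Since M_ξ is good, transitivity gives

fM_ξ ⫝_{M_ξ∩C} C₀M_ξ.

Hence γ^ξ is algebraically independent over E = acl(M_ξ ∪ fM_ξ).

The graphs of v and fv are different, since their vertices lie outside C while M_ξ ∩ fM_ξ ⊆ C. By Lemma 8, 𝔭_v is orthogonal to f𝔭_v. A stationary type orthogonal to such an independent conjugate over acl^eq(C₀) is orthogonal to C₀ [Pi, §1.4.3].

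*Conclusion.* For a finite tuple c from C, stp(c/A) does not fork over A ∩ C. So it is orthogonal to every 𝔭_v. By Steps 1 and 2, all the solutions under consideration that are not contained in A form an independent family of realizations of the 𝔭_v over AC.

The ρ_v and the identity on A ∪ C therefore define an elementary permutation. Its domain is G_A-invariant, so Lemma 1 extends it to K. ∎

**Proposition 10.** *Let π_v be any permutation of V_v, for each v ∈ 𝒱. There is g ∈ S such that, whenever g fixes v ∈ 𝒱, it agrees with π_v outside a small subset of V_v.*

*Proof.* We construct g_β ∈ S and increasing good g_β-invariant sets A_β, of size at most |β| + |Z| + ℵ₀, for β < κ. Let D_β consist of A_β, C, and the entries of all solutions of those systems in 𝒱 which have data in A_β and are fixed by g_β. We require g_β to agree with g_α on D_α for α < β.

At stage β, the set ⋃_{α<β} D_α is invariant over the small set ⋃_{α<β} A_α. By Lemma 1, the earlier restrictions have a common extension h ∈ S. At stage 0 take h = 1. Choose a good h-invariant A_β containing the earlier sets and the β-th element of K.

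Call v ∈ 𝒱 *new* if h fixes it and its data lies in A_β but in no earlier A_α. By Lemma 7(a), the solutions of v contained in A_β form a small set. Enlarge it to a small π_v-invariant set W. Define a permutation π′_v to be h on the solutions contained in A_β, the identity on the rest of W, and π_v outside W.

By Proposition 9, some ρ ∈ Aut(K/A_βC) induces h⁻¹π′_v for each new v, and the identity for the other systems with data in A_β. Put g_β = hρ.

The union g of the restrictions of the g_β to the A_β lies in S. Since cf(κ) > ω, every system in 𝒱 fixed by g is new at some stage. ∎

### 4.5. The normal subgroups

For i < κ, let 𝒱ᵢ consist of the systems whose index ξ has i(ξ) = i. By Lemma 6 and cf(κ) > ω,

$$\text{every finite subset of }S\text{ fixes some member of }\mathcal V_i.\tag{7}$$

Let Lᵢ be the set of g ∈ S with the following property: there is a finite Σ ⊆ S containing g such that, for every v ∈ 𝒱ᵢ fixed by Σ, g moves fewer than κ elements of V_v.

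The permutations of small support form a normal subgroup of Sym(V_v). By enlarging Σ, it follows that Lᵢ is closed under products, inverses and conjugation. Hence, for each ultrafilter 𝒰 on κ,

$$L_{\mathcal U}=\{g\in S:\{i:g\in L_i\}\in\mathcal U\}$$

is a normal subgroup of S.

Given J ⊆ κ, let π_v be the identity when v ∈ 𝒱ᵢ with i ∈ J, and a permutation without fixed points otherwise. Let g_J be given by Proposition 10. If i ∈ J, then g_J ∈ Lᵢ, as witnessed by Σ = {g_J}. If i ∉ J, then g_J ∉ Lᵢ, by (7) and Lemma 7(b).

So g_J ∈ L_𝒰 if and only if J ∈ 𝒰. The 2^{2^κ} ultrafilters on κ therefore give distinct normal subgroups. There cannot be more, since |S| ≤ 2^κ. This proves Theorem B. ∎

## 5. Proof of Corollary C

The first four classes are supersimple and eliminate imaginaries, so Theorem A applies. Imperfect separably closed fields are not supersimple, and Theorem B applies with Z the p-basis.

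It remains to treat n free operators over a countable field 𝔽. As in [BHMP, §1], they are given by an 𝔽-algebra homomorphism φ: K → K ⊗ 𝒟. Here 𝒟 has dimension n+1 and is a product of local 𝔽-algebras with residue field 𝔽. Its residue maps π₀, …, π_t give the associated automorphisms σ₀ = id, σ₁, …, σ_t.

If n ≤ 1, we have a pure field, a derivation or an automorphism [BHMP, Proposition 1.2]. These cases have been treated.

Let n ≥ 2. For any y ∈ K ⊗ ker π₀, we can extend φ to a transcendental b by φ(b) = b⊗1 + y. By existential closedness,

$$b\mapsto\varphi(b)-b\otimes1\quad\text{maps }K\text{ onto }K\otimes\ker\pi_0\cong K^n.\tag{8}$$

So the theory is not supersimple.

*Suppose t = 0.* Then φ extends to a unipotent 𝒟-algebra automorphism of K ⊗ 𝒟. Its logarithm is a derivation with values in K ⊗ ker π₀, which amounts to n derivations of K. The exponential reverses this construction. The structure is therefore interdefinable with that of case (II), and Theorem B applies.

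*Suppose t ≥ 1.* We show that S is trivial. Let k = {c : φ(c) = c⊗1}.

First, k ⊆ cl(∅). After a linear change, the σᵢ with i ≥ 1 are among the operators. If a is generic over B = acl(B), the reduced words in the operators and the σᵢ⁻¹, applied to a, form a transcendence basis of acl(Ba) over B. The automorphism σ₁ permutes this basis with infinite orbits. An element of acl(Ba)∖B is algebraic over B and a unique minimal finite nonempty subset of the basis, so σ₁ cannot fix it. Thus every c ∈ k∖B is transcendental over acl(Ba). Since acl(Bc) = B(c)^alg, such a c is independent from a over B.

Next, let b ≠ b′ lie in F = Fix(σ₁). Adjoin a transcendental c with φ(c) = c⊗1. Extend σ₁ to K(c)^alg so that it fixes √(b+c) and negates √(b′+c). Extend σ₀ by the identity and the other σᵢ arbitrarily. By Hensel's lemma, φ extends accordingly. Existential closedness gives c ∈ k such that b+c is a square in F and b′+c is not. Hence S fixes F pointwise.

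Finally, since dim 𝒟 ≥ 3, there is a nonzero e ∈ ker π₀ ∩ ker π₁. For x ∈ K, (8) gives b with φ(b) = b⊗1 + x⊗e. Then b ∈ F and x ∈ dcl(b). So S fixes K pointwise. ∎
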